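\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dl}{\langle \ell \rangle}
\renewcommand{\bar}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

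\begin{document}

\title{Linear independence of points on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a congruence subgroup of level $N$ and index $\mu$. Manin and Drinfeld showed that the cusps of $X_\Gamma$ map to torsion points of its Jacobian. For $X_0(N)$ with $N$ prime, Baker and Tamagawa determined all of the points with this property. Here we treat relations among many non-cuspidal points. We prove that there is an absolute constant $c>0$ such that any set of at most $c\mu/(\log N)^4$ CM points is linearly independent in the Jacobian, whatever their discriminants and conductors. The same holds for any Galois-stable set of at most $c\mu/(\log N)^3$ non-cuspidal points. Consequently, a modular form of any weight with rational coefficients has either no zeros in the upper half plane or at least $c\mu/(\log N)^3$ inequivalent zeros. These bounds are optimal apart from the logarithms. The proofs compare the action of a Hecke operator with that of the Galois group at a single prime.
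\end{abstract}

\maketitle

\section{Introduction}
Let $N \geq 3$ be an integer, let $\Gamma$ be a subgroup of $\SL_2(\Z)$ which contains $\Gamma(N)$, and set $\mu:=[\SL_2(\Z):\pm\Gamma]$. Let $X_\Gamma$ be the associated modular curve, with its usual model over $\Q(\zeta_N)$. We write $Y_\Gamma$ for the complement of the cusps and $J_\Gamma$ for the Jacobian. If $P \in X_\Gamma(\C)$, then $[P]$ denotes the class of $(P)-(\infty)$ in $J_\Gamma(\C)\otimes\Q$. Manin \cite{Manin} and Drinfeld \cite{Drinfeld} proved that $[P]=0$ when $P$ is a cusp.

We call distinct points $P_1,\dots,P_k$ of $Y_\Gamma$ \emph{dependent} if there is a relation
\begin{equation}\label{relation}
n_1[P_1]+\cdots+n_k[P_k]=0
\end{equation}
in which the integers $n_i$ are not all zero, and \emph{independent} otherwise. Each fiber of the map $j:Y_\Gamma \to \mathbb{A}^1$ gives a relation with $k \leq \mu$. The problem of finding a converse to the Manin--Drinfeld theorem is to decide whether there can be much shorter relations.

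The case $k=1$ has been studied extensively. Raynaud \cite{Raynaud} showed that $[P]=0$ has finitely many solutions when the genus is at least $2$. For $X_0(N)$ with $N \geq 23$ prime, Coleman, Kaskel, and Ribet \cite{CKR} conjectured the list of solutions; it contains only the cusps when $N>71$. Baker \cite{Baker} and Tamagawa \cite{Tamagawa} proved this conjecture, and Baker also treated some other modular curves and other base points.

For $k>1$, most of the attention has gone to CM points and to points in an isogeny class. The heights of Heegner points were computed by Gross and Zagier \cite{GZ} and by Gross, Kohnen, and Zagier \cite{GKZ}. Rosen and Silverman \cite{RS}, Buium and Poonen \cite{BP1,BP2}, and Pila and Tsimerman \cite{PT} proved independence theorems for the images of special points in an elliptic curve quotient of $J_\Gamma$. Independence in a quotient is a stronger property than the one considered here. On the other hand, these theorems fix the level, and they allow exceptions or impose conditions on class numbers.

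In this paper we let the level vary, and we exclude all relations of length up to $\mu$ divided by a power of $\log N$. Our first result solves the problem for CM points, up to this logarithmic factor. If $\ell$ is prime, we say that a point of $Y_\Gamma(\bar\Q)$ is \emph{$\ell$-special} if its elliptic curve has complex multiplication, or is isogenous over $\bar\Q$ to an elliptic curve over $\Q$ with $\ell$-integral $j$-invariant.

\begin{theorem}\label{thm:special}
Suppose that $\ell \geq 5$ is a prime which does not divide $N$. Then every set of fewer than
\[
\frac{\mu}{50000\,\ell^{3}\log(\ell\mu)}
\]
$\ell$-special points of $Y_\Gamma$ is independent.
\end{theorem}

We have $\mu \leq N^3$, and by Chebyshev's estimates we can take $\ell \ll \log N$. Thus, there is an absolute constant $c>0$ such that any set of at most $c\mu/(\log N)^4$ CM points is independent. The points may belong to the same field or to different fields, the conductors are arbitrary, and no Heegner hypothesis is needed.

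The next result applies to points which are not special. It is also one of the ingredients in the proof of Theorem~\ref{thm:special}. Note that if $\ell \nmid N$, then an inertia group at $\ell$ fixes $\zeta_N$, so it acts on $X_\Gamma(\bar\Q)$.

\begin{theorem}\label{thm:inertia}
Suppose that $\ell$ is a prime which does not divide $N$ and that $I \subseteq \Gal(\bar\Q/\Q)$ is an inertia group at $\ell$. Suppose that $Z \subseteq Y_\Gamma(\bar\Q)$ is a union of $I$-orbits, each of which has at most $e$ points. If
\[
\#Z<\frac{\mu}{1400\,\ell^{2}\log(\ell e)},
\]
then $Z$ is independent.
\end{theorem}

\begin{remark}
For fixed $\ell$ and $e$, this bound is linear in $\mu$. For example, a point with complex multiplication by an order of conductor $f$ is defined over the ray class field modulo $fN$ of its quadratic field, so its $I$-orbit has at most two points if $\ell \nmid fN$. It follows for odd $N$ that any set of at most $\mu/16000$ CM points of odd conductor is independent. The zeros of $j$ show that only the constant can be improved.
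\end{remark}

\begin{remark}
Taking $e=1$, we see that a subspace of $J_\Gamma(\C)\otimes\Q$ of dimension $r$ contains $[P]$ for at most $r$ non-cuspidal points $P$ which are unramified at $\ell$, provided that $r+1<\mu/(1400\,\ell^2\log\ell)$.
\end{remark}

Theorem~\ref{thm:inertia} places no restriction on the size of the coefficients in \eqref{relation}. It therefore gives a statement about zeros of modular forms which is uniform in the weight.

\begin{theorem}\label{thm:zeros}
Suppose that $\ell$ is a prime which does not divide $N$. Let $f \neq 0$ be a meromorphic modular form of integral weight on $\Gamma$ whose Fourier coefficients lie in a number field which is unramified at $\ell$. Then the number of $\Gamma$-orbits in the upper half plane on which $f$ has a zero or a pole is either $0$ or at least
\[
\frac{\mu}{1400\,\ell^{2}\log(\ell\mu)}.
\]
\end{theorem}

In particular, a form with rational coefficients which vanishes somewhere in the upper half plane has $\gg \mu/(\log N)^3$ inequivalent zeros and poles, counted without multiplicity.

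Our last result makes no assumption about the points. In exchange, it restricts the coefficients.

\begin{theorem}\label{thm:bounded}
Suppose that $\ell$ and $\ell'$ are distinct primes which do not divide $N$. If \eqref{relation} holds for distinct points $P_i \in Y_\Gamma(\C)$ and integers $n_i$ which are not all zero, then
\[
|n_1|+\cdots+|n_k| \geq \frac{\mu}{230(\ell+1)(\ell'+1)}.
\]
\end{theorem}

\begin{remark}
We do not prove a common generalization of Theorems~\ref{thm:inertia} and \ref{thm:bounded}. The remaining case is that of a short relation with large coefficients among non-special points which are highly ramified at every small prime not dividing $N$.
\end{remark}

Our strategy is to transform a relation, by means of Hecke operators and Galois elements, into a short principal divisor whose reduction modulo $\ell$ is zero. From such a divisor we extract a function of small degree in characteristic $\ell$, and the supersingular points show that there is no such function. Several of the ingredients have precedents. The Eichler--Shimura relation is central to the work on the conjecture of Coleman, Kaskel, and Ribet, and it underlies the local results of Buium and Poonen \cite{BP2}. Kenku and Momose \cite{KenkuMomose} used Hecke operators to produce functions of small degree on modular curves. Our analysis of residue discs is in the spirit of the method of Chabauty and Coleman \cite{Coleman}, which Stoll \cite{Stoll} applied to the independence of rational points on twists of a fixed curve.

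Section 2 collects the facts which we need about integral models of modular curves. In Section 3 we introduce the operator which transforms the relations, and in Section 4 we bound the gonality in characteristic $\ell$. Section 5 contains the main technical result, which is valid for any curve with good reduction. We deduce Theorems~\ref{thm:special}--\ref{thm:zeros} in Section 6 and prove Theorem~\ref{thm:bounded} in Section 7.

\section{Background}
Our references are \cite{DR} and \cite{KM}. Throughout, $\ell$ is a prime which does not divide $N$. Let $W$ be the ring of Witt vectors of $\bar\F_\ell$, let $K_0:=W[1/\ell]$, and fix an embedding of $\bar\Q \subseteq \C$ into an algebraic closure $\bar{K}_0$. Let $v$ be the valuation on $\bar{K}_0$ with $v(\ell)=1$, let $\OO$ be its valuation ring, and let $\mm$ be the maximal ideal of $\OO$. The embedding identifies $\Gal(\bar{K}_0/K_0)$ with an inertia group $I \subseteq \Gal(\bar\Q/\Q)$, and every inertia group at $\ell$ arises in this way. We denote the wild inertia subgroup by $I^{w}$. We also fix an arithmetic Frobenius element $\phi$ in the corresponding decomposition group; it normalizes $I$.

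Let $\X$ be the compactified moduli scheme over $\Z[1/N]$ of pairs $(E,\alpha)$, where $E$ is an elliptic curve and $\alpha$ is a basis of $E[N]$. Since $N \geq 3$, such pairs have no non-trivial automorphisms. The geometric components of $\X$ are indexed by the value of the Weil pairing on $\alpha$, and one of them is $X(N)$. The group $\SL_2(\Z/N\Z)$ acts on $\X$ and preserves each component. Let $G$ be the image of $\pm\Gamma$ in this group, and let
\[
\pi:\X \to \X/G
\]
be the quotient map. Then $X_\Gamma$ is a component of $\X/G$ over $\Q(\zeta_N)$. The degree of $\pi$ is $\mu_N/\mu$, where $\mu_N:=\frac12\#\SL_2(\Z/N\Z)$.

In characteristic zero, we define the diamond operator and the Hecke operator by
\[
\dl(E,\alpha):=(E,\ell\alpha), \qquad T_\ell(E,\alpha):=\sum_{C}(E/C,\ \alpha \bmod C),
\]
where $C$ runs over the $\ell+1$ subgroups of $E$ of order $\ell$. These extend to operators on the divisors of $\X_{\bar\Q}$. They commute with each other, with $G$, and with $\Gal(\bar\Q/\Q)$. They preserve principal divisors, divisors supported on the cusps, and divisors supported away from the cusps.

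Let $F$ be the Frobenius endomorphism of $\X_{\F_\ell}$. We require the following results of Igusa and of Deligne and Rapoport (see \cite[IV.3, V.1, VI.6]{DR} and \cite[Ch. 10, \S 13.4]{KM}).

\begin{theorem}\label{thm:DR}
With the notation above, the following are true.
\begin{enumerate}
\item The schemes $\X$ and $\X/G$ are smooth proper curves over $\Z[1/N]$, and $\pi$ is finite and flat. The cusps form a finite \'etale subscheme of $\X$, and they are defined over $\Q(\zeta_N)$.
\item There is a curve $\mathcal{H}$ over $\Z[1/N]$ with finite flat maps $p_1,p_2:\mathcal{H}\to\X$ such that $T_\ell=p_{2*}p_1^*$. The fiber $\mathcal{H}_{\F_\ell}$ is reduced and is the union of two copies of $\X_{\F_\ell}$. The pair $(p_1,p_2)$ restricts to $(1,F)$ on the first copy and to $(\dl^{-1}F,1)$ on the second.\end{enumerate}
\end{theorem}

Suppose that $\CC$ is a smooth proper curve over $W$. We use a bar to denote the special fiber of $\CC$ and the reductions of points, divisors, and functions. If $r>0$ is rational and $P,Q \in \CC(\OO)$, then we write
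\[
P \equiv Q \pmod{\ell^r}
\]
when $P$ and $Q$ have the same image in $\CC(\OO/\ell^r)$. We call the equivalence classes \emph{discs of depth $r$}. A local coordinate $t$ on $\CC$ at a point $x \in \bar\CC(\bar\F_\ell)$ identifies the points which reduce to $x$ with the elements of $\mm$. The discs of depth $r$ above $x$ then become the sets $\{v(t-c)\geq r\}$ with $c \in \mm$. In particular, two discs are either nested or disjoint.

Finally, the \emph{gonality} $\gon(C)$ of a smooth proper connected curve $C$ over an algebraically closed field is the least degree of a non-constant rational function on $C$.

\section{The operator $\Psi_\ell$}
Define an operator on the divisors of $\X_{\bar\Q}$ by
\begin{equation}\label{Psi}
\Psi_\ell:=T_\ell-\phi-\ell\dl\phi^{-1}.
\end{equation}
It commutes with $G$ and preserves principal divisors. Each of its three terms raises the Weil pairing to the power $\ell$. Therefore, if $D$ is supported on one component, then so is $\Psi_\ell D$.

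\begin{lemma}\label{lem:ES}
For every divisor $D$ on $\X_{\bar\Q}$, we have $\bar{\Psi_\ell D}=0$. If $D$ is supported on the cusps, then $\Psi_\ell D=0$.
\end{lemma}
\begin{proof}
Part (2) of Theorem~\ref{thm:DR} gives the Eichler--Shimura relation
\[
\bar{T_\ell D}=F\bar D+\ell\dl F^{-1}\bar D,
\]
in which $F$ is viewed as a permutation of $\X(\bar\F_\ell)$. Since $\bar{\phi D}=F\bar D$, the first assertion follows. It implies the second, because distinct cusps have distinct reductions.
\end{proof}

Away from the cusps, the operator is injective.

\begin{proposition}\label{prop:injective}
If $D$ is a non-zero divisor on $\X_{\bar\Q}$ whose support contains no cusp, then $\Psi_\ell D \neq 0$.
\end{proposition}
\begin{proof}
Suppose that $\Psi_\ell D=0$, and let $V$ be the group generated by the divisors $\phi^i\dl^jD$ with $i,j \in \Z$. All of the elements of $V$ are supported on a single finite set $S$. By \eqref{Psi}, we have $T_\ell V \subseteq V$.

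Choose $(E,\alpha)$ in the support of $D$. A lattice $\Lambda$ in the rational $\ell$-adic Tate module of $E$ determines an elliptic curve $E_\Lambda$, together with a quasi-isogeny from $E$ to $E_\Lambda$ which is an isomorphism away from $\ell$ and which identifies $\Lambda$ with the Tate module of $E_\Lambda$. Transporting $\alpha$ gives a point $x_\Lambda \in \X(\bar\Q)$, and we have $x_{\ell^{-1}\Lambda}=\dl x_\Lambda$. Write $B(x)$ for the coefficient of $x$ in a divisor $B$. Since the objects classified by $\X$ have no automorphisms, we have
\begin{equation}\label{neighbors}
(T_\ell B)(x_{\Lambda'})=\sum_{\Lambda \subseteq \Lambda',\ [\Lambda':\Lambda]=\ell}B(x_\Lambda).
\end{equation}

The homothety classes of lattices are the vertices of an $(\ell+1)$-regular tree. The algebra $A:=\End(E)\otimes\Q_\ell$ is $\Q_\ell$, a quadratic field, or $\Q_\ell\times\Q_\ell$. Hence $A^\times$ preserves a subtree $\mathcal{A}$ which is a vertex, an edge, or a line. Let $d(\Lambda)$ be the distance from $\Lambda$ to $\mathcal{A}$. If $x_\Lambda=x_{\Lambda'}$, then $\Lambda' \in A^\times\Lambda$, so $d(\Lambda)=d(\Lambda')$. Thus, $d$ is bounded on the lattices with $x_\Lambda \in S$.

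Among the pairs $(B,\Lambda)$ with $B \in V$ and $B(x_\Lambda)\neq 0$, choose one for which $d(\Lambda)$ is maximal. Since $\ell+1 \geq 3$, there is a lattice $\Lambda'$ which contains $\Lambda$ with index $\ell$ and has $d(\Lambda')=d(\Lambda)+1$. The other neighbors of $\Lambda'$ are at distance $d(\Lambda)+2$ from $\mathcal{A}$, so they contribute nothing to \eqref{neighbors}. We conclude that $(T_\ell B)(x_{\Lambda'})=B(x_\Lambda)\neq 0$, which contradicts the maximality.
\end{proof}

\section{Gonality}
Ogg \cite{Ogg} used supersingular points to bound the degrees of functions defined over $\F_{\ell^2}$ (see also \cite{Poonen}). We need the following variant, which allows functions defined over $\bar\F_\ell$.

\begin{proposition}\label{prop:gonality}
If $\CC$ is a component of $(\X/G)_W$, then
\[
\gon(\bar\CC)\geq \frac{\ell-1}{12(\ell^2+1)}\,\mu.
\]
\end{proposition}
\begin{proof}
Pulling back by $\pi$ multiplies the degree of a function by $\mu_N/\mu$. It is therefore enough to prove the bound, with $\mu_N$ in place of $\mu$, for a component $C$ of $\X_{\bar\F_\ell}$.

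The morphism $\Phi:=\dl^{-1}F^2$ preserves the Weil pairing, so it induces an $\bar\F_\ell$-morphism $C \to C$ of degree $\ell^2$. If $E$ is supersingular, then the Frobenius isogeny $E \to E^{(\ell^2)}$ is the composite of multiplication by $\ell$ and an isomorphism. It follows that $\Phi$ fixes each supersingular point of $C$. The mass formula $\sum_E 1/\#\Aut(E)=(\ell-1)/24$ shows that there are $(\ell-1)\mu_N/12$ such points.

Let $h:C \to \mathbb{P}^1$ have degree $\delta>0$. Then $h\circ\Phi$ has degree $\ell^2\delta$, so it is different from $h$. By pulling back the diagonal of $\mathbb{P}^1\times\mathbb{P}^1$, we see that the two maps agree at no more than $(\ell^2+1)\delta$ points. They agree at all of the supersingular points, and this gives the bound.
\end{proof}

\section{The main technical result}
We now show that a principal divisor which has degree zero on each of a family of small discs must have large support. It is essential that the multiplicities of the divisor do not appear in the bound.

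\begin{theorem}\label{thm:technical}
Let $\CC$ be a smooth proper curve over $W$ with geometrically connected fibers. Let $D \neq 0$ be a principal divisor on $\CC_{\bar{K}_0}$ which is supported on a finite set $Z$, and let $a$ and $e$ be positive integers. Suppose that $D$ is a sum of divisors of degree zero, each of which is supported on a disc $\Delta$ whose depth $r=r(\Delta)$ satisfies
\begin{equation}\label{hyp}
r \geq \frac1e \qquad\text{and}\qquad r\cdot\#(Z\cap\Delta)\geq\frac1a.
\end{equation}
Then
\[
\gon(\bar\CC)\leq 5a\log_2(2e)\cdot\#Z.
\]
\end{theorem}

The proof rests on an estimate in a single residue disc. For a Laurent series with coefficients in a finite extension of $W$, we write $v(\cdot)$ for the least valuation of a coefficient.

\begin{lemma}\label{lem:local}
Let $a$ and $e$ be positive integers. Let $Z=\{t_1,\dots,t_\kappa\}\subseteq\mm$ be covered by pairwise disjoint discs $\Delta=\{v(t-c)\geq r\}$ which satisfy \eqref{hyp}. Let $n_1,\dots,n_\kappa$ be integers, not all zero, such that $\sum_{t_i\in\Delta}n_i=0$ for each of these discs. Write
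\[
w:=\prod_{i=1}^{\kappa}(1-t_i/t)^{n_i}=1+\sum_{j\geq1}w_jt^{-j},
\]
and let $m$ be the largest index with $v(w_m)=v(w-1)$. Then $m \leq 5a\kappa\log_2(2e)$.
\end{lemma}
\begin{proof}
Set $\nu:=v(w-1)$. In each disc we choose a center $c \in Z$. We denote the disc by $\Delta_c$, its depth by $r_c$, and the number of points of $Z$ which it contains by $\kappa_c$.

Suppose first that $\nu\leq1$. We have
\[
w=\prod_c\prod_{t_i\in\Delta_c}\left(1-\frac{t_i-c}{t-c}\right)^{n_i}
=\prod_c\Big(1+\sum_{j\geq1}w_{c,j}(t-c)^{-j}\Big),
\]
where $v(w_{c,j})\geq jr_c$. By \eqref{hyp}, we have $v(w_{c,j})>1$ for $j>a\kappa_c$. Thus, if $B:=\prod_c(t-c)^{a\kappa_c}$, then $B\cdot(w-1)/w_m$ is congruent modulo $\mm$ to a polynomial in $t$. Since $B\equiv t^{a\kappa}\pmod{\mm}$, it follows that $m\leq a\kappa$.

From now on, suppose that $\nu>1$. For $f\in\bar{K}_0[T]$, define
\[
\lambda(f):=\sum_i n_if(t_i).
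\]
Then $\lambda(1)=0$ and $\log w=-\sum_{j\geq1}\lambda(T^j/j)\,t^{-j}$. For $n\geq2$, the coefficients of $(w-1)^n/n$ have valuation at least $n\nu-v(n)>\nu$. Comparing $\log w$ with $w-1$, we obtain
\begin{equation}\label{moments}
v\big(\lambda(T^j/j)\big)\geq\nu \quad\text{for all } j\geq1, \qquad v\big(\lambda(T^m/m)\big)=\nu.
\end{equation}
Set $s:=\lceil 2+2a\log_2(2e)\rceil$, so that $s\leq5a\log_2(2e)$, and assume for a contradiction that $m>s\kappa$. Let $R:=\prod_i(T-t_i)$, and choose a polynomial $f$ with
\[
f'=T^{m-1-s\kappa}R^s.
\]
Then $f'\in\OO[T]$ and $f'\equiv T^{m-1}\pmod{\mm}$, so \eqref{moments} gives $v(\lambda(f))=\nu$. We will construct a polynomial $f^*\in\mm\OO[T]$ such that $f-f^*$ is constant on each of the sets $Z\cap\Delta_c$. This implies that $\lambda(f)=\lambda(f^*)$, while \eqref{moments} shows that $v(\lambda(f^*))>\nu$. This is the desired contradiction.

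Fix $c$, and write $r=r_c$. On the Tate algebra of $\Delta_c$ we have the Gauss valuation
\[
v_c\Big(\sum b_j(T-c)^j\Big):=\min_j\,(v(b_j)+jr).
\]
Factor $R=R_cU_c$, where $R_c:=\prod_{t_i\in\Delta_c}(T-t_i)$. Then $v_c(R_c)=\kappa_cr$. The polynomial $U_c$ is a unit of the Tate algebra, and $\beta:=v_c(U_c)\geq0$. If $f'=\sum b_j(T-c)^j$, then
\[
v(b_j)+jr\geq s(\kappa_cr+\beta)\qquad\text{and}\qquad v(b_j)+jr\geq jr.
\]
We average these two inequalities. For $n=j+1$, we find that
\[
v_c\left(\frac{b_j(T-c)^n}{n}\right)\geq\frac s2(\kappa_cr+\beta)+\frac{nr}{2}-v(n)\geq\frac s2(\kappa_cr+\beta)-\log_2(2e),
\]
where we have used $r\geq1/e$ and $v(n)\leq\log_2n\leq\log_2(2e)+n/(2e)$. Since $s\geq2$ and $\kappa_cr\geq1/a$, this gives
\[
v_c\left(\frac{f-f(c)}{U_c}\right)\geq\kappa_cr+\frac{s/2-1}{a}-\log_2(2e)\geq\kappa_cr.
\]
Let $f_c$ be the remainder in the Weierstrass division of $(f-f(c))/U_c$ by $R_c$. Then $\deg f_c<\kappa_c$ and $v_c(f_c)\geq\kappa_cr$. The coefficient of $(T-c)^j$ in $f_c$ therefore has valuation at least $(\kappa_c-j)r>0$, so $f_c\in\mm\OO[T]$. The polynomial $U_cf_c$ agrees with $f-f(c)$ on $Z\cap\Delta_c$ and vanishes on the rest of $Z$. Hence $f^*:=\sum_cU_cf_c$ has the required properties.
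\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
By keeping only the maximal discs, we may assume that the discs are pairwise disjoint and that $D$ has degree zero on each of them. We may also discard the points of $Z$ which lie in no disc. Let $g$ be a function with divisor $D$. Choose a finite extension of $K_0$ over which $g$ and the points of $Z$ are defined; let $W'$ be its ring of integers and let $\varpi$ be a uniformizer. The local ring $\mathcal{R}$ of $\CC_{W'}$ at the generic point of the special fiber is a discrete valuation ring with uniformizer $\varpi$.

We scale $g$ so that $g\in\mathcal{R}^\times$. The divisor of $\bar g$ is $\bar D=0$, so $\bar g$ is constant. If $g$ is congruent to a constant modulo $\varpi^n$, then $dg$ is divisible by $\varpi^n$ in the free module $\Omega_{\mathcal{R}/W'}$. Since $dg\neq0$, there is a largest such $n$. After scaling again, we have
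\[
g=1+\varpi^nh,
\]
where $n\geq1$, $h\in\mathcal{R}$, and $\bar h$ is not constant. The surface $\CC_{W'}$ is normal, so $h$ is regular away from the closures of the points of $Z$. Thus, the poles of $\bar h$ are among the reductions of these points.

Let $x$ be a pole of $\bar h$, and let $t$ be a local coordinate at $x$. Let $t_1,\dots,t_\kappa$ be the coordinates of the points of $Z$ which reduce to $x$, and let $n_1,\dots,n_\kappa$ be their multiplicities in $D$. Since $\sum n_i=0$, we have
\[
g=u\prod_i(t-t_i)^{n_i}=uw
\]
in the $\varpi$-adic completion of $W'[[t]][1/t]$, where $u\in W'[[t]]^\times$ and $w$ is as in Lemma~\ref{lem:local}. Both $g$ and $w$ are congruent to $1$ modulo $\varpi$, so the same is true of $u$. In the identity
\[
g-1=(u-1)+(w-1)+(u-1)(w-1),
\]
the first term on the right involves only non-negative powers of $t$, and the second involves only negative powers. The valuation of the third term exceeds the smaller of their valuations. It follows that
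\[
v(\varpi^n)=\min\{v(u-1),v(w-1)\},
\]
and that the polar part of $\bar h$ at $x$ is the reduction of $(w-1)/\varpi^n$. By Lemma~\ref{lem:local}, the order of the pole is at most $5a\kappa\log_2(2e)$. Summing over $x$ gives the stated bound for the degree of $\bar h$.
\end{proof}

\section{Proofs of Theorems \ref{thm:special}--\ref{thm:zeros}}
We begin with Theorem~\ref{thm:inertia}. Observe that a finite set $Z\subseteq Y_\Gamma(\bar\Q)$ is dependent if and only if there is a principal divisor on $X_\Gamma$ whose non-cuspidal part is non-zero and is supported on $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:inertia}]
Suppose that $Z$ is dependent. Let $D$ be a principal divisor as above, and let $D^\circ$ be its non-cuspidal part. By Lemma~\ref{lem:ES}, we have
\[
D':=\pi_*\Psi_\ell\pi^*D=\pi_*\Psi_\ell\pi^*D^\circ.
\]
This is a principal divisor on one component $\CC$ of $(\X/G)_W$, and $\bar{D'}=0$. The divisor $\Psi_\ell\pi^*D^\circ$ is $G$-invariant, and it is non-zero by Proposition~\ref{prop:injective}. Hence $D'\neq0$.

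For $P\in Z$, choose $x\in\pi^{-1}(P)$, and let $Z_P$ be the image under $\pi$ of the set consisting of $\phi x$, $\dl\phi^{-1}x$, and the support of $T_\ell x$. This does not depend on the choice of $x$. The divisor $D'$ is supported on $Z':=\bigcup_{P\in Z}Z_P$, and $\#Z'\leq(\ell+3)\#Z$. Since $I$ commutes with $T_\ell$ and $\dl$ and is normalized by $\phi$, the set $Z'$ is a union of $I$-orbits, each of which has at most $(\ell+1)e$ points.

Consider the points of $Z'$ which have a given reduction. They form a union of $I$-orbits; let $\kappa$ be their number, and let $e'$ be the size of the largest orbit. Take a local coordinate $t$ which is defined over $W$. Its value at each of these points lies in $\mm$ and has degree at most $e'$ over $K_0$. Thus, all $\kappa$ points lie in the disc $\{v(t)\geq1/e'\}$. The divisor $D'$ has degree zero on this disc, and $e'\leq\min\{\kappa,(\ell+1)e\}$. We can therefore apply Theorem~\ref{thm:technical}, with $a=1$ and with $(\ell+1)e$ in place of $e$. Together with Proposition~\ref{prop:gonality}, it gives
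\[
\frac{\ell-1}{12(\ell^2+1)}\,\mu\leq5(\ell+3)\log_2\big(2(\ell+1)e\big)\cdot\#Z.
\]
For all $\ell\geq2$ and $e\geq1$, we have
\[
\frac{12(\ell^2+1)(\ell+3)}{\ell-1}\leq75\ell^2\qquad\text{and}\qquad5\log_2\big(2(\ell+1)e\big)\leq5\log_2(3\ell e)\leq18.65\log(\ell e).
\]
Hence $\mu\leq1400\,\ell^2\log(\ell e)\cdot\#Z$, which proves the theorem.
\end{proof}

If an $I$-stable set has at most $\mu$ points, then we can take $e=\mu$ in Theorem~\ref{thm:inertia}. Therefore, every dependent $I$-stable set $Z\subseteq Y_\Gamma(\bar\Q)$ satisfies
\begin{equation}\label{stable}
\#Z\geq\frac{\mu}{1400\,\ell^2\log(\ell\mu)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $k$ be the weight of $f$, and let $L$ be the number field in the statement. If $\eta$ is the Dedekind eta function, then $f^{12}/\eta^{24k}$ is a rational function on $X_\Gamma$. It has the same zeros and poles as $f$ in the upper half plane. Its Fourier coefficients lie in $L$, so it is defined over $L(\zeta_N)$ (see \cite[\S6.2]{Shimura}), and this field is fixed by $I$. The set of its zeros and poles in $Y_\Gamma$ is thus $I$-stable. If this set is not empty, then it is dependent, and \eqref{stable} applies.
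\end{proof}

The $I$-orbit of an $\ell$-special point can be arbitrarily large, so Theorem~\ref{thm:special} requires a further argument. The next two lemmas show that wild inertia moves such a point by an amount which is controlled by the length of its orbit.

\begin{lemma}\label{lem:step}
Suppose that $x,y\in\X(\bar\Q)$ and that $x$ is in the support of $T_\ell y$. If $\sigma\in I$ satisfies $\sigma y\equiv y\pmod{\ell^r}$ with $0<r\leq\frac12$, then $\sigma x\equiv x\pmod{\ell^{r/\ell}}$.
\end{lemma}
\begin{proof}
The pair $(y,x)$ comes from a point of $\mathcal{H}(\OO)$. By part (2) of Theorem~\ref{thm:DR}, the product of the ideals of the two copies of $\X_{\F_\ell}$ in $\mathcal{H}$ is contained in $(\ell)$. Hence one of these ideals pulls back into $\ell^{1/2}\OO$. This means that in $\X(\OO/\ell^{1/2})$ we have
\[
x=Fy\qquad\text{or}\qquad Fx=\dl y.
\]
Both $F$ and $\dl$ commute with $\sigma$. In the first case, we get $\sigma x\equiv x\pmod{\ell^r}$. In the second case, $F(\sigma x)$ and $Fx$ agree modulo $\ell^r$. For each function $t$ on $\X$ which is regular at $\bar x$, we then have
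\[
(t(\sigma x)-t(x))^\ell\equiv t(\sigma x)^\ell-t(x)^\ell\equiv0\pmod{\ell^r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:special}
Suppose that $\ell\geq5$ and that $P\in Y_\Gamma(\bar\Q)$ is $\ell$-special.
\begin{enumerate}
\item The $I$-orbit of $P$ is a union of at most $24(\ell+1)$ orbits of $I^w$, all of the same size.
\item If $\sigma\in I^w$ and $\sigma^{\ell^c}P=P$ for an integer $c\geq0$, then $\sigma P\equiv P\pmod{\ell^{r}}$ with $r=1/(2\ell^c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x=(E,\alpha)$ be a point above $P$. The curve $E$ is isogenous to a curve $A$ whose $j$-invariant is integral over $W$ and has degree at most $2$ over $K_0$. (In the CM case, we take for $A$ a curve whose endomorphism ring is the maximal order; its $j$-invariant lies in the Hilbert class field.) Since $\ell\geq5$, the curve $A$ has a model with good reduction over $K_1:=K_0(\ell^{1/24})$. The group $I_1:=\Gal(\bar{K}_0/K_1)$ has index $24$ in $I$, contains $I^w$, and acts trivially on the prime-to-$\ell$ torsion of $A$. Let $\rho:I_1\to\GL_2(\Z_\ell)$ be its representation on the $\ell$-adic Tate module of $A$.

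Choose an isogeny $\psi:A\to E$ with cyclic kernel $C\times C'$, where $C$ has $\ell$-power order and $C'$ has order prime to $\ell$. For $i\geq0$, the natural isogeny $A/(\ell^iC\times C')\to E$ has $\ell$-power degree. Lifting $\alpha$ along it gives a point $x_i$ of $\X$. We have $x_0=x$, and for each $i$ the point $x_i$ is either equal to $x_{i+1}$ or in the support of $T_\ell x_{i+1}$. Moreover, any element of $I_1$ which preserves $\ell^iC$ fixes $x_i$.

In particular, the kernel of the map $I_1\to\PGL_2(\Z_\ell)$ fixes $P$. The image of $I_1$ modulo the image of $I^w$ is cyclic of order prime to $\ell$. A generator lifts to an element of $\PGL_2(\Z_\ell)$ of finite order prime to $\ell$, and such an element has order at most $\ell+1$. Since $I^w$ is normal in $I$, this proves (1).

To prove (2), set $\tau:=\sigma^{\ell^c}$, and choose a model of $E$ over the field $K_1(j(E))$, which is fixed by $\tau$. This model has potentially good reduction, so inertia acts on its prime-to-$\ell$ torsion through a group of order dividing $12$. As $\tau\in I^w$, it acts trivially. The isogenies $\tau(\psi)$ and $\psi$ therefore agree on the prime-to-$\ell$ torsion of $A$, so they are equal. It follows that $\tau$ preserves $C$.

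Let $u:=\rho(\sigma)$, and let $\lambda_1,\lambda_2$ be its eigenvalues. They are congruent to $1$ modulo $\mm$ and lie in a quadratic extension of $\Q_\ell$, so $v(\lambda_1-\lambda_2)\geq\frac12>\frac1{\ell-1}$. The Cayley--Hamilton theorem gives $u^\ell=b_1u+b_0$ with $b_0,b_1\in\Z_\ell$ and
\[
b_1=\sum_{i=0}^{\ell-1}\lambda_1^i\lambda_2^{\ell-1-i}=\prod_{\zeta^\ell=1,\ \zeta\neq1}(\lambda_1-\zeta\lambda_2).
\]
Each factor has valuation $\frac1{\ell-1}$, so $v(b_1)=1$. By applying this to $u,u^\ell,\dots,u^{\ell^{c-1}}$ in turn, we find that $\ell^cu\in\Z_\ell+\Z_\ell\,\rho(\tau)$. Hence $u(\ell^cC)\subseteq C$. Since $C$ is cyclic, this shows that $\sigma$ preserves $\ell^cC$, so $\sigma$ fixes $x_c$. We now start from $r=\frac12$ and apply Lemma~\ref{lem:step} at most $c$ times. This gives $\sigma x\equiv x\pmod{\ell^{1/(2\ell^c)}}$, and (2) follows on applying $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
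Let $D$ be a principal divisor on $X_\Gamma$. Suppose that the support $Z$ of its non-cuspidal part consists of $k$ points which are $\ell$-special, where $1\leq k\leq\mu$. We must show that $\mu\leq50000\,k\,\ell^3\log(\ell\mu)$.

Suppose first that $D$ is fixed by $I^w$. Then $Z$ is a union of $I^w$-orbits. By part (1) of Lemma~\ref{lem:special}, the dependent $I$-stable set $I\cdot Z$ has at most $24(\ell+1)k\leq29\ell k$ points. The required inequality follows from \eqref{stable}.

Otherwise, since $I^w$ is a pro-$\ell$ group, there exists $\sigma\in I^w$ with $\sigma D\neq D$ and $\sigma^\ell D=D$. The cusps are fixed by $\sigma$, so
\[
D':=\sigma D-D=\sum_{P\in Z}D(P)\big((\sigma P)-(P)\big).
\]
This is a non-zero principal divisor which is supported on the set $Z':=Z\cup\sigma Z$. Suppose that $P\in Z$ is moved by $\sigma$, and let $\ell^c$ be the length of its orbit under $\sigma$. By part (2) of Lemma~\ref{lem:special}, the whole orbit lies in one disc $\Delta$ of depth $r=1/(2\ell^c)$. Since $\sigma^\ell$ preserves $Z$, at least $\ell^{c-1}$ points of the orbit belong to $Z$. Thus,
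\[
r\geq\frac1{2\ell\mu}\qquad\text{and}\qquad r\cdot\#(Z'\cap\Delta)\geq\frac1{2\ell}.
\]
We apply Theorem~\ref{thm:technical} with $a=2\ell$ and $e=2\ell\mu$. Since $\#Z'\leq2k$, Proposition~\ref{prop:gonality} gives
\[
\frac{\ell-1}{12(\ell^2+1)}\,\mu\leq20\,k\,\ell\log_2(4\ell\mu).
\]
For $\ell\geq5$, this implies that $\mu\leq1000\,k\,\ell^2\log(\ell\mu)$, which is stronger than what we need.
\end{proof}

\section{The case of small coefficients}
When the coefficients in \eqref{relation} are small, we can use two primes to produce a function of small degree in characteristic zero. In place of Proposition~\ref{prop:gonality}, we use the bound of Abramovich \cite{Abramovich}:
\begin{equation}\label{Abramovich}
\gon(X(N)_\C)\geq\frac{7}{800}\,\mu_N.
\end{equation}
For a divisor $B$, let $\|B\|$ be the sum of the absolute values of its coefficients. Every component of $\X_\C$ is isomorphic to $X(N)_\C$. Hence \eqref{Abramovich} shows that each non-zero principal divisor $B$ on $\X_\C$ has
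\begin{equation}\label{norm}
\|B\|\geq\frac{7}{400}\,\mu_N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Set $B:=\pi^*\sum n_i(P_i)$. If the conclusion is false, then
\begin{equation}\label{small}
0<\|B\|<\frac{\mu_N}{230(\ell+1)(\ell'+1)}.
\end{equation}
By \eqref{relation}, there is a cuspidal divisor $B_\infty$ on $X(N)$ such that $B+B_\infty$ has degree zero and represents a torsion point of the Jacobian. This point and the cusps are defined over $\bar\Q$. Therefore, $\sigma B-B$ is principal for each $\sigma\in\Aut(\C/\bar\Q)$, and it is zero by \eqref{norm} and \eqref{small}. We conclude that $B$ is supported on $\X(\bar\Q)$.

The operators $\Psi_\ell$ and $\Psi_{\ell'}$ induce endomorphisms of the group of classes of divisors which have degree zero on each component of $\X_{\bar\Q}$. Reduction modulo $\ell$ is injective on the classes of finite order prime to $\ell$. By Lemma~\ref{lem:ES}, the operator $\Psi_\ell$ therefore sends each torsion class to a class of $\ell$-power order, and the analogous statement holds for $\ell'$. Thus, the order of the class of
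\[
B':=\Psi_{\ell'}\Psi_\ell(B+B_\infty)=\Psi_{\ell'}\Psi_\ell B
\]
is a power of $\ell$ and also a power of $\ell'$. This means that $B'$ is principal. Two applications of Proposition~\ref{prop:injective} show that $B'\neq0$. However, \eqref{Psi} and \eqref{small} give
\[
\|B'\|\leq4(\ell+1)(\ell'+1)\|B\|<\frac{4}{230}\,\mu_N<\frac{7}{400}\,\mu_N,
\]
which contradicts \eqref{norm}.
\end{proof}

\end{document}
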